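# Gap theorems for dominating and blocking sets in finite projective planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve both parts of the main theorem of Héger and Nagy on dominating sets in an arbitrary projective plane of large order $q$. For square $q$, we extend their classification of minimal dominating sets from size $2q+\sqrt q+1$ to size $2q+\sqrt q+\lfloor q^{1/4}\rfloor$. This is best possible whenever $q$ is the fourth power of a prime power. For non-square $q$, we improve their lower bound for non-primal dominating sets, by $q^{1/2-o(1)}$ for almost all $q$. The proofs also improve Bruen's bound for blocking sets and the best known bound for affine blocking sets.

## 1. Introduction

Let $\Pi$ be a projective plane of order $q$, not necessarily Desarguesian. A set $D=\mathcal P\cup\mathcal L$ of points and lines is *dominating* if every line outside $\mathcal L$ contains a point of $\mathcal P$, and every point outside $\mathcal P$ lies on a line of $\mathcal L$. It is *primal* if it contains $q$ collinear points or $q$ concurrent lines.

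A *blocking set* is a point set meeting every line. It is *nontrivial* if it contains no line. The dual of a blocking set is a *cover*. "Minimal" always refers to inclusion.

Write $[P]$ for the pencil of lines through $P$. There are two basic kinds of dominating set:
$$D_0(P,\ell)=([P]\setminus\{\ell\})\cup(\ell\setminus\{P\})\quad(P\in\ell),\qquad D(P,B)=[P]\cup(B\setminus\{P\})\quad(B\text{ a blocking set}).$$

### Previous results

Goldberg, Rajendraprasad and Mathew [8] proved that $|D|\ge 2q$. Héger and Nagy [9] classified the minimal dominating sets of size at most $2q+\sqrt q+1$. They also proved that, for $q>81$, every non-primal dominating set satisfies
$$|D|\ge 2q+2\lfloor\sqrt q\rfloor+2. \tag{HN}$$
They conjectured that, for large $q$, equality forces $q$ to be a square and $D$ to consist of a Baer subplane and a dual Baer subplane. I know of no later improvement for arbitrary planes. Much more is known in $\mathrm{PG}(2,q)$; see [9].

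Bruen [2] proved that a nontrivial blocking set has at least $q+\sqrt q+1$ points, with equality only for Baer subplanes. The refinements for arbitrary planes that I know of, due to Bruen–Thas [4], Bierbrauer [1] and Bruen–Silverman [3], gain an additive constant. For blocking sets of arbitrary affine planes, the best bound is $q+\lfloor\sqrt q\rfloor+3$ for $q\ge25$, due to De Boeck and Van de Voorde [6].

### New results

Let $\sigma(q)\le\sqrt q$ be the distance from $q$ to the nearest square, and put
$$\Delta(q)=\min\Big\{\sigma(q),\ \Big(\frac{\sigma(q)\sqrt q}{\log q}\Big)^{1/2}\Big\}.$$
For large $q$ we have $\Delta(q)\ge\sigma(q)/\sqrt{\log q}$, so $\Delta(q)=q^{1/2-o(1)}$ for almost all integers $q$. There are absolute constants $c,C,q_0>0$ for which the following results hold.

**Theorem 1.** *Let $q\ge q_0$ be a square. Up to duality, the minimal dominating sets of size at most $2q+\sqrt q+\lfloor q^{1/4}\rfloor$ are exactly the following:*

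1. *$D_0(P,\ell)$ with $P\in\ell$;*
2. *$D(P,\ell)$, where $\ell$ is a line and $P\notin\ell$;*
3. *$D(P,\pi)$, where $\pi$ is a Baer subplane and $P$ is any point.*

**Theorem 2.** *Let $q\ge q_0$ be a non-square.*

*(a) Every non-primal dominating set satisfies $|D|>2q+2\sqrt q+\max\{2,c\Delta(q)\}$.*

*(b) Every minimal dominating set not of type 1 or 2 satisfies $|D|\ge 2q+\sqrt q+c\Delta(q)$.*

**Theorem 3.** *Let $q\ge q_0$, and let $B$ be a minimal nontrivial blocking set.*

*(a) If $q$ is a square and $|B|\le q+\sqrt q+\lfloor q^{1/4}\rfloor$, then $B$ is a Baer subplane.*

*(b) If $|B|\le q+\sqrt q+q^{1/4}-C$, then $|B|=n^2+n+1$, where $n=\lceil\sqrt q\rceil$.*

*(c) In all cases, $|B|\ge q+\sqrt q+c\Delta(q)$.*

**Theorem 4 (sharpness of Theorems 1 and 3(a)).** *For every prime power $m$, some translation plane of order $q=m^4$ has a minimal blocking set of size $q+\sqrt q+q^{1/4}+1$ and a minimal dominating set of size $2q+\sqrt q+q^{1/4}+1$.*

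**Corollary 5.** *A blocking set of an affine plane of order $q\ge q_0$ has more than $q+\sqrt q+q^{1/4}-C-1$ points.*

Theorem 2(a) strictly improves (HN) for every large non-square $q$. It therefore proves the part of the Héger–Nagy conjecture asserting that $q$ is a square. For square $q$, we show that equality in (HN) forces one half of $D$ to contain a Baer subplane or a dual Baer subplane (Proposition 11). We do not prove that both halves do.

## 2. Admissible sets

In Sections 2–6, $q$ is sufficiently large, $x=\sqrt q$, and all implied constants are absolute. For a point set $B$, write
$$v=|B|=q+1+d,\qquad f(\ell)=|\ell\cap B|-1.$$
Let $s$ be the number of lines *skew* to $B$, that is, disjoint from it. Let $s(P)$ be the number of these through $P$. The standard double counts give
$$\sum_{\ell\ni P}f(\ell)=d+q\mathbf 1_B(P), \tag{1}$$
$$\sum_\ell f=q(d+1)+d,\qquad \sum_\ell f^2=q^2+qd+d^2. \tag{2}$$
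Consequently
$$\Sigma:=\sum_{\ell:\,f\ge0}f(d+1-f)=q(d^2+d+1-q)+d+s(d+2). \tag{3}$$
If $f=f(\ell)\ge0$, summing (1) over the points of $\ell\setminus B$ gives
$$\sum_{\ell'\ne\ell,\ \ell'\cap\ell\notin B}f(\ell')=(q-f)(d-f). \tag{4}$$
The left side is at least $-s$. Therefore
$$d+2\le f(\ell)\le q-2\quad\Longrightarrow\quad s\ge2(q-d-2). \tag{5}$$

For $j\ge1$, call $B$ **$j$-admissible** if
$$|d-x|\le j,\qquad f(\ell)\le d+1\ \text{ for all }\ell,\qquad s\le q+2x,\qquad s(P)\le x+j\ \text{ for all }P.$$
A nontrivial blocking set has $f\le d$ by (1), and $d\ge x$ by Bruen's theorem. It is therefore $\max\{1,d-x\}$-admissible.

The next lemma uses the counting arguments of [9, Section 2].

**Lemma 6.** *A dominating set with $|D|<3q-1$ has $|\mathcal P|,|\mathcal L|\ge q$. If $D$ is non-primal and $|D|\le2q+2x+2+j$, where $0\le j\le x/2$, then $\mathcal P$ is $(j+4)$-admissible. So is $\mathcal L$, in the dual plane.*

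*Proof.* Any $k$ points meet at most $kq+1$ lines. Thus $|\mathcal P|=k\le q-1$ would give $|D|\ge k+q^2+q-kq\ge3q-1$. The same holds for $\mathcal L$.

For the second assertion take $B=\mathcal P$. Then $-1\le d\le3x$ and $s\le|\mathcal L|\le q+3x$. Non-primality gives $f\le q-2$, so (5) gives $f\le d+1$. Hence $\Sigma\ge0$, and (3) yields $d^2+3d+6\ge q$. It follows that $d\ge x-2$.

Write $|\mathcal L|=q+1+d'$. Dually, $d'\ge x-2$, and at most $d'+2$ lines of $\mathcal L$ pass through any point. Since $d+d'\le2x+j$, both $d$ and $d'$ are at most $x+j+2$. All lines skew to $\mathcal P$ belong to $\mathcal L$, so the lemma follows. ∎

## 3. An admissible set forces $q$ to be close to a square

Let $B$ be $j$-admissible with $1\le j\le\varepsilon x$, where $\varepsilon$ is a sufficiently small absolute constant. Call a line *long* if $f>x/2$, and *short* if $1\le f\le x/2$.

Let $N$ be the number of long lines, and let $r(P)$ be the number of long lines through $P$. Put
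$$g(P)=\sum_{\text{short }\ell\ni P}f(\ell),\qquad W=\sum_{\text{short}}f,\qquad T=\sum_{\text{short}}f(f+1)=\sum_{P\in B}g(P).$$
Finally, let $Z=\{P\notin B:r(P)\ge2\}$ and $z_\ell=|\ell\cap Z|$.

**Lemma 7.**

*(a) Short lines have $f=O(j)$, and long lines have $f=x+O(j)$.*

*(b) $W=O(jq)$, $T=O(j^2q)$ and $N=q+O(jx)$.*

*(c) We have $r\le2x$ on $B$ and $r\le2$ outside $B$. Every $P\in Z$ has $s(P)\ge x-O(j)$. Moreover $|Z|=O(q)$, and $z_\ell=O(x)$ for long $\ell$. If $s=0$, then $Z=\varnothing$.*

*Proof.* The terms of $\Sigma$ are nonnegative, and $\Sigma=O(jx^3)$ by (3).

Suppose $1\le f=f(\ell)\le d$. Since $\sum_{P\in\ell}s(P)=s\le q+2x$, at least $q/3$ points $P\in\ell\setminus B$ have $s(P)\le1$. At such a point, the positive values $f(\ell')$ with $P\in\ell'\ne\ell$ sum to $d-f$ or $d-f+1$. Each of these lines therefore has $d+1-f(\ell')\ge f$. Hence $\Sigma\ge\frac q3f(d-f)$, so $\min\{f,d-f\}=O(j)$. This proves (a).

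Next, $W=O(\Sigma/x)$ and $T=O(jW)$. The estimate for $N$ follows from $\sum_{\text{long}}f(f+1)=v(v-1)-T$.

The bounds on $r(P)$ and $s(P)$ follow from (1), (a) and $s(P)\le x+j$. Counting pairs of skew lines now bounds $|Z|$. Counting skew lines along a long line $\ell$ bounds $z_\ell$. ∎

For a long line $\ell$, equation (4) becomes
$$(q-f)(d-f)=W-s-G_\ell+\zeta_\ell, \tag{6}$$
where $G_\ell=\sum_{P\in\ell\cap B}g(P)$, and $\zeta_\ell=z_\ell(x+O(j))$ is the contribution of the other long lines.

**Proposition 8.** *Put $\Lambda=j+j^2(\log q)/x$. There is a positive integer $n$ such that*
$$q=n^2+O(\Lambda),\qquad \sum_{\text{long}}(f-n)^2=O(\Lambda x).$$

*Proof.* **Step 1: the variance of $g$.** Put $\bar g=T/v=O(j^2)$. Let $Y\subseteq B$ have $y$ points, and put $p=y/v$ and $\xi=\mathbf 1_Y-p$ on $B$. Let $\psi(\ell)$ be the sum of $\xi_P\xi_Q$ over ordered pairs of distinct points of $\ell\cap B$. Then
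$$\sum_\ell\psi(\ell)=-\|\xi\|^2\le0,\qquad \psi(\ell)\ge-\sum_{P\in\ell\cap B}\xi_P^2.$$
Apply the second inequality to the long lines. As $r\le2x$ and $\|\xi\|^2\le y$, we get $\sum_{\text{short}}\psi\le2xy$.

For a short line, put $k=|\ell\cap Y|$ and $b=\max\{k-1,0\}$. Then
$$\psi=k(k-1)-2pfk+p^2f(f+1)\ge(b-pf)^2-2pf.$$
Thus $\sum_{\text{short}}(b-pf)^2\le2xy+2pW=O(xy)$. Since $|k-b-p|\le1$, the Cauchy–Schwarz inequality gives
$$\Big|\sum_{P\in Y}(g(P)-\bar g)\Big|=\Big|\sum_{\text{short}}f\cdot\big(k-p(f+1)\big)\Big|\le W+O(\sqrt{Txy})=O\big(jq+jx^{3/2}y^{1/2}\big).$$

Also $|g-\bar g|\le v$ on $B$. Hence the $y$-th largest positive value of $g-\bar g$ on $B$, and likewise of $\bar g-g$, is
$$O\big(\min\{q,jq/y\}+jx^{3/2}y^{-1/2}\big).$$
Squaring and summing over $y$ gives
$$V:=\sum_{P\in B}(g(P)-\bar g)^2=O(jq^2+j^2x^3\log q)=O(\Lambda q^2).$$

**Step 2: the long lines have nearly equal sizes.** Let $\bar f$ be the mean of $f$ on the long lines. Put $\eta_\ell=f(\ell)-\bar f$ for long $\ell$, and $\eta(P)=\sum_{\text{long }\ell\ni P}\eta_\ell$.

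Since $\sum\eta_\ell=0$, the sum of $\eta(P)^2$ over the whole plane equals $q\|\eta\|^2$. The points outside $B\cup Z$ contribute $\sum(q-f(\ell)-z_\ell)\eta_\ell^2$. Therefore
$$\sum_{P\in B}\eta(P)^2=O(x)\|\eta\|^2. \tag{7}$$

Let $\phi(u)=(q-u)(d-u)+\bar g(u+1)$. On $[0,d+1]$ we have $\phi'\le-q/2$. Equation (6) says that
$$\phi(f(\ell))=W-s-\sum_{P\in\ell\cap B}(g(P)-\bar g)+\zeta_\ell.$$
Multiply by $-\eta_\ell$ and sum over the long lines. By (7) and Cauchy–Schwarz,
$$\tfrac q2\|\eta\|^2\le O\big(\sqrt{xV}+\|\zeta\|\big)\|\eta\|.$$
Here $\|\zeta\|^2=O(q\cdot\max z_\ell\cdot|Z|)=O(x^5)$. Thus $\|\eta\|^2=O(\Lambda x)$.

Let $n$ be an integer nearest to $\bar f$. For integers $f$ we have $|f-n|\le2|f-\bar f|$, so $\sum_{\text{long}}(f-n)^2=O(\Lambda x)$. Since also $|f-n|\le(f-n)^2$, we obtain
$$\bar f=n+O(\Lambda/x). \tag{8}$$

**Step 3: the value of $\bar f$.** For $P\in B$, equation (1) reads $\bar f\,r(P)=v-1-g(P)-\eta(P)$. Let $\bar r=N(\bar f+1)/v$ be the mean of $r$ on $B$. Steps 1 and 2 give $\sum_B(r-\bar r)^2=O(\Lambda q)$.

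Counting pairs of long lines gives $\sum_Br(r-1)=N(N-1)-2|Z|$. Hence
$$N(N+\bar f)=\frac{N^2(\bar f+1)^2}{v}+O(\Lambda q).$$
It follows that
$$(\bar f+1)^2=v+\bar fv/N+O(\Lambda)=q+2x+O(\Lambda).$$
Since $\bar f=x+O(j)$, we get $\bar f^2=q+O(\Lambda)$. Now apply (8). ∎

In particular $\sigma(q)=O(j+j^2(\log q)/x)$. Solving for $j$ gives an absolute constant $c'>0$ such that
$$\text{a }j\text{-admissible set exists}\quad\Longrightarrow\quad j\ge c'\Delta(q). \tag{9}$$
This also holds for $j>\varepsilon x$, because $\Delta(q)\le x$. **Theorem 3(c) follows.**

From now on $j\le q^{1/4}$, so $n=x+o(1)$ is the integer nearest to $x$. Write $q=n^2+i$. For a long line put $\kappa_\ell=f(\ell)-n$, and call the line *normal* if $\kappa_\ell=0$. Call a point $P\in B$ *full* if $r(P)=n+1$.

## 4. Proof of Theorem 3(a),(b)

Let $B$ satisfy the hypothesis of (a) or (b), and take $j=q^{1/4}$. Then $\Lambda=O(j)$. Write
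$$d=n+e,\qquad v=n^2+n+1+a,\qquad N=n^2+n+1-t.$$
Thus $a=e+i$ and $i,e,a=O(j)$. In case (a) we have $i=0$ and $(e+1)^2\le n$. In case (b) we have $e\le j-C$.

All but $O(jx)$ long lines are normal, so $e\ge0$. **It suffices to prove $a=0$.** Indeed, then $i=-e\le0$, so $n=\lceil x\rceil$. For square $q$, Bruen's theorem then identifies $B$ as a Baer subplane.

### 4.1 Counting long lines

Since $Z=\varnothing$, any two long lines meet in $B$. Thus $r(P)\le|\ell\cap B|$ whenever $\ell$ is long and $P\notin\ell$. Every point is missed by some normal line, so
$$\delta_P:=n+1-r(P)\ge0\qquad(P\in B).$$
Counting the long lines that meet a normal line gives $t\ge0$.

Put $K=\sum_{\text{long}}\kappa=O(jx)$ and $E=\sum_{\text{long}}\kappa(\kappa-e)=O(q)$. The identities $\sum_Br=N(n+1)+K$ and $\sum_Br(r-1)=N(N-1)$ become
$$\sum_B\delta=(a+t)(n+1)-K, \tag{10}$$
$$0\le\sum_B\delta(\delta-1)=an(n+1)+t(t-1)-2nK. \tag{11}$$

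A short line meets only $O(jx)$ long lines in $B$. It therefore meets some normal line outside $B$, and so has $f\le e$ by (1). Hence $\sum_{\text{long}}f(f-e)\ge\sum_\ell f(f-e)$. By (2), this says
$$Nn(n-e)+2nK+E\ge q^2+qn+nd-eqd.$$
Substituting for $N$, $d$ and $q$ gives
$$t(n-e)\le e(e-1)n-2e+2K+E/n+O(|i|x). \tag{12}$$
Since $e^2\le n$, we have $e(e-1)n\le e^2(n-e)$. Therefore
$$t\le e^2+2K/n+O(1+|i|)\le e^2+O(j). \tag{13}$$

**Lemma 9.** *There are at least $2x$ full points, and $t+|a|+|i|<n$.*

*Proof.* Suppose first that $e\le j-C$. Then (13) gives $t\le n-Cj+O(j)$, with an implied constant independent of $C$. If $C$ is large enough, this gives the second assertion. By (10) it also gives $\sum\delta\le v-2x$, which proves the first.

It remains to treat case (a) with $e>j-C$. Here $a=e$, and $e$ is large. Equation (11) gives $K\le en/2+O(n)$. By (10) and (13),
$$\sum_B\delta\le(e^2+e)n+K+O(n)\le n^2-en/2+O(n).$$
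So there are at least $2x$ full points. Every long line misses one of them, whence $0\le\kappa\le e$ and $E\le0$.

Also $t\le e^2+e+O(1)<n$ by (13). As $i=0$, equations (11) and (12) give
$$t(n-e)\le e^2n-e+t(t-1)/n<e^2n+t.$$
Using $n\ge(e+1)^2$, we conclude that
$$t<\frac{e^2n}{n-e-1}\le e(e+1)\le n-e-1.\qquad∎$$

In both cases every long line misses a full point, so $\kappa\ge0$. By minimality, each $P\in B$ lies on a *tangent*, a line meeting $B$ only in $P$. The long lines missing $P$ meet this tangent in distinct points. Hence
$$r(P)\ge N-q=n+1-t-i\ge|a|+2. \tag{14}$$

### 4.2 Separating the extra points

Call two points of $B$ *linked* if they are equal or lie on a common long line. Let $X$ be the set of points of $B$ on no normal line, and put $B'=B\setminus X$.

Fix a full point $Q$. By (1),
$$g(Q)+\sum_{\text{long }\ell\ni Q}\kappa_\ell=a.$$
Thus $a\ge0$, and at most $a$ points are not linked to $Q$. Also $Q\notin X$, since $a<n+1$.

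A long line $\ell$ missing $Q$ contains exactly $n+1$ points linked to $Q$, and $\kappa_\ell$ further points of $B$. In particular, every point of $B'$ is linked to $Q$.

No point $P\in X$ is linked to $Q$. Otherwise, by (14), at least $a+1$ long lines through $P$ would miss $Q$. Each would contain a different point not linked to $Q$, which is too many.

So for *every* full point $Q$, the set of points not linked to $Q$ is exactly $X$. It follows that long lines through full points avoid $X$, and that every long line has exactly $n+1$ points in $B'$. A long line is therefore normal precisely when it avoids $X$. Counting from $Q$ gives
$$|B'|=n^2+n+1,\qquad |X|=a.$$

Counting incidences gives $\sum_{B'}\delta=t(n+1)$. Hence there are more than $(n-t)(n+1)\ge(a+1)(n+1)$ full points. Each point of $B'$ is linked to all of them by normal lines. Therefore
$$\text{every point of }B'\text{ lies on more than }a\text{ normal lines.} \tag{15}$$

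### 4.3 There are no extra points

We reconstruct missing lines from points with $\delta=1$. This idea is familiar from completion theorems for partial planes [7, 10].

For $R\in B'$ with $\delta_R=1$, let $C_R$ consist of $R$ and the points of $B'$ not linked to $R$. Then $|C_R|=n+1$, and $C_R$ contains no full point. For every long line $\ell$,
$$|\ell\cap C_R|=1+\#\{\text{long }\ell'\ne\ell: R\in\ell',\ \ell'\cap\ell\in X\}. \tag{16}$$
If $R\in\ell$, both sides equal $1$. Otherwise, (16) follows by intersecting $\ell$ with the $n$ long lines through $R$. In particular, $1\le|\ell\cap C_R|\le1+|\ell\cap X|$.

**Claim.** *If $S\in C_R$ and $\delta_S=1$, then $C_S=C_R$.*

Indeed,
$$|C_R\setminus C_S|=\sum_{\text{long }\ell\ni S}(|\ell\cap C_R|-1)\le|X|=a.$$
Suppose $R'\in C_S\setminus C_R$. Each normal line through $R'$ meets $C_S$ only in $R'$, and so contains a point of $C_R\setminus C_S$. This contradicts (15), proving the claim.

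Suppose now that $a\ge1$. Choose $P\in X$ and put $\rho=r(P)\le n+1$. By (14), there are two long lines $\ell_0,\ell_1$ that meet $X$ only in $P$. Counting the long lines meeting $\ell_0$ gives
$$\sum_{R\in\ell_0\cap B'}\delta_R=t+\rho-1<2(n+1).$$
No point of $\ell_0$ is full. Hence some $R\in\ell_0\cap B'$ has $\delta_R=1$.

Summing (16) over the long lines gives $\sum_{S\in C_R}r(S)\ge N+\rho-1$. Equivalently,
$$\sum_{S\in C_R}(\delta_S-1)\le t-\rho.$$
Thus at least $n+1-t+\rho>\rho$ points $S\in C_R$ have $\delta_S=1$.

By the claim, these points are pairwise unlinked, and each satisfies $|\ell_1\cap C_S|=|\ell_1\cap C_R|\ge2$. By (16), each of them lies on a long line through $P$. These lines are distinct, contradicting $r(P)=\rho$. Hence $a=0$, and Theorem 3 is proved. ∎

**Proof of Corollary 5.** Suppose $A$ is an affine blocking set with $|A|+1\le q+x+q^{1/4}-C$. Add a point $P$ at infinity, and choose a minimal projective blocking set $B\subseteq A\cup\{P\}$. Then $P\in B$. Either $B$ is a line, or (14) shows that $P$ lies on two long lines. All $q$ affine lines through $P$ meet $A$. In either case $|A|\ge q+2(n-1)$, a contradiction. ∎

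## 5. Non-primal dominating sets

Lemma 6 and (9) give the term $c\Delta(q)$ in Theorem 2(a). It remains to exclude $|D|\le2q+2x+2$ for non-square $q$.

In this section "almost all" means "all but $O(x)$". Call $Q\in B$ *perfect* if $Q$ is full, $g(Q)=0$, and every long line through $Q$ is normal.

**Lemma 10.** *Let $B$ be $4$-admissible, so that $i=O(1)$.*

*(a) Almost all points of $B$ are full, and $N=q+n+O(1)$.*

*(b) $W=s+(d-n)q+O(x)$.*

*(c) A long line with $f<n$ has $f=n-1$ and $z_\ell\ge x-O(1)$.*

*(d) If $s>0$, then $s\ge q-O(x)$ and $|Z|\ge q-O(x)$.*

*(e) If almost all points of $B$ are perfect, then $s=0$.*

*(f) We have $d\ge n-1$. If $i>0$, then $d\ge n$.*

*Proof.* (a) Here $v-1=n(n+1)+O(1)$ and $\sum|\kappa|=O(x)$. By (1),
$$n\sum_B|r-n-1|\le O(v)+T+O(x)\sum|\kappa|=O(q).$$
This proves the first assertion. Counting incidences then gives $N=v+O(1)$.

(b) We have $\sum_{\text{long}}(G_\ell+\zeta_\ell)=O(xT+x|Z|)=O(x^3)$. So some normal line has $G_\ell+\zeta_\ell=O(x)$. Apply (6) to it.

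(c) By (6) and (b), $(n-f)q\le\zeta_\ell+O(x)$. On the other hand, $z_\ell(x-O(1))\le s\le q+2x$, so $\zeta_\ell\le q+O(x)$. Both assertions follow.

(d) A skew line meets all $N$ long lines, with at most two of them at each point. It therefore contains at least $N-q-1=x-O(1)$ points of $Z$. Each point of $Z$ is on $x+O(1)$ skew lines, so $s\ge q-O(x)$. Counting incidences between $Z$ and the skew lines gives the bound on $|Z|$.

(e) Any $k$ long lines cover at least $kx/2-k^2$ points of $B$. So only $O(1)$ long lines contain no perfect point.

Let $\ell,\ell'$ be distinct long lines that each contain a perfect point. They are normal. If a perfect point $Q\in\ell$ is not on $\ell'$, then the lines joining $Q$ to $\ell'\cap B$ are all the $n+1$ long lines through $Q$. Thus in any case $\ell$ and $\ell'$ meet in $B$. Hence $|Z|=O(x)$, and (d) gives $s=0$.

(f) The first assertion follows from (b), as $W\ge0$ and $s\le q+2x$. Suppose $d=n-1$ and $i>0$. Then (b) gives $s>0$ and $W=O(x)$, so $T=O(x)$. Almost all points of $B$ are therefore full and have $g=0$. Since $v-1\ge n(n+1)$ and $f\le d+1=n$, equation (1) shows that these points are perfect. This contradicts (e). ∎

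**Proposition 11.** *Let $D$ be a non-primal dominating set with $|D|\le2q+2x+2$. Then $q$ is a square. Moreover, $\mathcal P$ contains a Baer subplane or $\mathcal L$ contains a dual Baer subplane.*

*Proof.* Both halves of $D$ are $4$-admissible. Take $B=\mathcal P$ and write $|\mathcal L|=q+1+d'$. By duality assume $d\le d'$. Since $d+d'\le2x$, we have $d\le n$.

We first note that
$$\text{every long line with }f<n\text{ belongs to }\mathcal L. \tag{17}$$
Indeed, by Lemma 10(c), the points of $Z$ on such a line lie on $q-O(x)$ skew lines in total, and these belong to $\mathcal L$. If the line itself were not in $\mathcal L$, its points outside $B\cup Z$ would need $q-O(x)$ further lines of $\mathcal L$. This is impossible.

**Case 1: $i\le0$.** Then $v\le n^2+n+1$. Suppose $\mathcal L$ is not a cover. By the dual of Lemma 10(d), at least $q-O(x)$ points lie on no line of $\mathcal L$, and these all belong to $\mathcal P$. By (17) and (1), every full point among them is perfect. Lemma 10(a),(e) now shows that $\mathcal P$ is a blocking set.

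So one half of $D$ is a nontrivial blocking set in $\Pi$ or in its dual. By Theorem 3(b), that half contains a minimal blocking set of size $n^2+n+1$. Hence $d'\ge n-i$. If $i<0$, then Lemma 10(f) gives $d+d'\ge2n>2x$, a contradiction. If $i=0$, Bruen's theorem gives the desired conclusion.

**Case 2: $i>0$.** We derive a contradiction by constructing a new small cover. Lemma 10(f) gives $d=d'=n$. Define
$$h(\ell)=f(\ell)-n\mathbf 1_{\text{long}}(\ell)+\mathbf 1_{\mathcal L}(\ell),$$
and let $h'(P)$ be the dual function on points. By Lemma 7(a), Lemma 10(c) and (17), both functions are nonnegative integers of size $O(1)$. By (2) and Lemma 10(a),
$$\sum_\ell h(\ell)=q+1+u\quad\text{with }u=O(x).$$
Dually, $\sum_Ph'(P)=O(q)$.

Put $F(P)=\sum_{\ell\ni P}h(\ell)-1$. By (1),
$$F(P)=n+q\mathbf 1_{\mathcal P}(P)-nr(P)+|[P]\cap\mathcal L|-1. \tag{18}$$
Thus $F\equiv b\pmod n$, where $b=h'+(i-1)\mathbf 1_{\mathcal P}$ satisfies $0\le b=O(1)$ and $\sum b=O(q)$. As $F\ge-1$, we can write $F=b+n\omega$ with $\omega$ a nonnegative integer-valued function. In particular $F\ge0$, so the support $\mathcal H$ of $h$ is a cover.

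A cover has at least $q+1$ lines. Hence $\sum_{\mathcal H}(h-1)\le u$, and $\sum h(h-1)=O(x)$. The weighted dual form of (2) gives
$$\sum F=q(u+1)+u,\qquad \sum F^2=q^2+qu+u^2+q\sum h(h-1)=q^2+O(x^3).$$
Since $F^2\ge n^2\omega=n(F-b)$, it follows that $u\le x+O(1)$.

So $|\mathcal H|\le q+x+O(1)$. By the dual of Theorem 3(b), a minimal cover in $\mathcal H$ other than a pencil would have $(n+1)^2+(n+1)+1=q+3x+O(1)$ lines. Therefore $\mathcal H$ contains a pencil $[P]$.

Now $F(P)\ge q$, so $P\in\mathcal P$ by (18). Every line through $P$ has $h\ge1$, so it belongs to $\mathcal L$ or contains another point of $\mathcal P$. Hence all lines skew to $\mathcal P\setminus\{P\}$ belong to $\mathcal L$. By (5), the set $\mathcal P\setminus\{P\}$ is $4$-admissible. It has $d=n-1$, contradicting Lemma 10(f). ∎

This completes the proof of Theorem 2(a).

## 6. Proof of Theorems 1 and 2(b)

Let $D$ be a minimal dominating set with $|D|\le2q+2x$. It is primal by (HN). By duality, assume that $\mathcal L$ contains at least $q$ lines through a point $P$.

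By [9, Lemma 2.4], a minimal dominating set of size less than $3q-1$ that contains exactly $q$ lines through some point is of type 1. We may therefore assume $[P]\subseteq\mathcal L$.

Add to $\mathcal P\cup\{P\}$ one point from each line of $\mathcal L\setminus[P]$. The result is a blocking set with at most $|D|-q$ points. Choose a minimal blocking set $B$ inside it. As $|B|\ge q+1$ and $|\mathcal P|\ge q$, we have
$$|B|\le|D|-q,\qquad |\mathcal P\setminus B|<2x,\qquad |\mathcal L\setminus[P]|<2x.$$

Suppose $B$ is a line or a Baer subplane. A point of $B\setminus(\mathcal P\cup\{P\})$ would lie on at least $q-x-1$ tangents to $B$ that miss $P$. Each of these must belong to $\mathcal L\setminus[P]$ or contain a point of $\mathcal P\setminus B$, which is impossible. So $D\supseteq D(P,B)$, and equality holds by minimality. If $B$ is a line, then $P\notin B$, since otherwise $D$ would properly contain $D_0(P,B)$.

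Under the hypothesis of Theorem 1, Theorem 3(a) shows that $B$ is indeed a line or a Baer subplane. If $q$ is a non-square and $|D|<2q+x+c\Delta(q)$, where we take $c\le1$, then Theorem 3(c) shows that $B$ is a line. This proves Theorem 2(b) and the completeness of the list in Theorem 1.

Conversely, sets of type 1 have the least possible size. The set $D(P,B)$ is minimal whenever
$$\begin{gathered}\text{each point of }B\setminus\{P\}\text{ is on a tangent missing }P,\text{ and}\\ \text{each line through }P\text{ has a point outside }B\cup\{P\}.\end{gathered}\tag{19}$$
This holds for types 2 and 3. ∎

## 7. Proof of Theorem 4

We derive a semifield plane of Hughes–Kleinfeld type, in the sense of Ostrom, and then apply Rédei's construction of a blocking set from directions. Obtaining blocking sets from Baer subplanes by derivation is also used, for Hall planes, in [5].

**The plane.** Let $\mathbb F=\mathbb F_{m^2}$ and $\gamma\in\mathbb F\setminus\mathbb F_m$. On $\mathbb F^2$ define
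$$\tau(w_1,w_2)=(\gamma w_2^m,\,w_1^m).$$
For $w\ne0$, the vectors $w$ and $\tau w$ are $\mathbb F$-independent, because $w_1^{m+1}-\gamma w_2^{m+1}\ne0$. Hence the subgroups
$$S_\infty=0\oplus\mathbb F^2,\qquad S_{a,b}=\{(w,\,aw+b\tau w):w\in\mathbb F^2\}\quad(a,b\in\mathbb F)$$
form a spread: they have order $q$ and partition the nonzero vectors of $\mathbb F^2\oplus\mathbb F^2$.

The map $M=1+\tau$ is an $\mathbb F_m$-linear bijection, and $S_{k,k^m}=\{(w,M(kw))\}$. So the union of $S_\infty$ and the $S_{k,k^m}$, $k\in\mathbb F$, consists of the vectors $(w,Mw')$ with $w,w'$ dependent over $\mathbb F$. Replace these $m^2+1$ subgroups by the subgroups
$$S_L=L\oplus M(L),$$
where $L$ runs over the one-dimensional $\mathbb F$-subspaces of $\mathbb F^2$. They partition the same nonzero vectors, so we obtain another spread.

Let $\Pi$ be its translation plane. The affine lines are the cosets of the spread elements, and the points at infinity are the spread elements themselves.

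**The blocking set.** Choose $\beta\in\mathbb F$ outside the $m$-element set $\{k^m-k:k\in\mathbb F\}$. Then none of the subgroups $S_{k+\beta,k}$ has been replaced. Fix a one-dimensional $\mathbb F$-subspace $L_0$, and put
$$U=\{(w,\,\beta w+y): Mw\in L_0,\ y\in L_0\}.$$
This is a subgroup of order $q$. We count the spread elements that meet it nontrivially.

If $w\ne0$, then $y=kMw$ for some $k\in\mathbb F$, and the vector lies in $S_{k+\beta,k}$. All $m^2$ values of $k$ occur.

The vectors with $w=0$ form $0\oplus L_0$. No $M(L)$ equals $L_0$, since $Mw=w+\tau w$ and $M(\gamma w)=\gamma w+\gamma^m\tau w$ are $\mathbb F$-independent for $w\ne0$. So each $M(L)\cap L_0$ has $\mathbb F_m$-dimension at most one. Exactly $m+1$ of the $S_L$ therefore meet $U$ nontrivially.

Let $B$ consist of $U$ and these $m^2+m+1$ points at infinity. If a spread element $S$ meets $U$ trivially, then each coset of $S$ meets $U$ exactly once. Thus $B$ is a blocking set, and each point of $U$ lies on a tangent. If $S$ meets $U$ nontrivially, then some coset of $S$ misses $U$, which gives a tangent at $S$. So $B$ is minimal, and
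$$|B|=q+\sqrt q+q^{1/4}+1.$$

Being minimal and larger than a line, $B$ is nontrivial. Hence (19) holds for every $P\in B$, and $D(P,B)$ is a minimal dominating set of size $2q+\sqrt q+q^{1/4}+1$. ∎
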